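\documentclass[12pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\coker}{coker}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{claim}[prop]{Claim}
\theoremstyle{definition}
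\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{notation}[prop]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\title{Multiple-Point Schemes in Corank Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} The $r$-fold points of a finite map of codimension one are cut out by a Fitting ideal. For $r \ge 4$, the resulting scheme was known to be Cohen-Macaulay, when it has the expected codimension, for maps of corank one. We prove this for every $r$ and every local complete intersection map of corank two over $\C$. The proof rests on a vanishing theorem for the Hilbert scheme of points in the plane. We deduce that the minors of any given size of the Saito matrix of an irreducible finite Coxeter group generate a radical Cohen-Macaulay ideal. \end{abstract}

\maketitle

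\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A standard way to count the special points of a general map is to look at a very special map instead, where those points have run together into one fat point, and to compute its length. When does this give the right answer? One needs a scheme structure on the special locus which is compatible with deformation, and one needs this scheme to be Cohen-Macaulay, so that no length is lost when the map is perturbed. The first requirement is usually easy to meet, and the second is not.

Let $f \colon X \to Y$ be a finite map with $\dim Y = \dim X + 1$. The points of $Y$ with at least $r$ preimages, counted with multiplicity, are expected to have codimension $r$. They are cut out by the Fitting ideal $\Fitt_{r-1}(f_*\mO_X)$, whose formation commutes with base change (see Teissier \cite{Tei}). We call the subscheme defined by this ideal $N_r$. The basic problem is to decide whether $N_r$ is Cohen-Macaulay whenever it has codimension $r$.

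Mond and Pellikaan \cite{MP} studied this problem for holomorphic maps with smooth target. They answered it affirmatively for $r=2$ when $X$ is Cohen-Macaulay, for $r=3$ when $X$ is Gorenstein, and for all $r$ for maps of corank one. Kleiman, Lipman and Ulrich \cite{KLU} proved a general algebraic theorem in the corank one case, where the fibers are curvilinear and everything is governed by polynomials in one variable. Once the fibers have embedding dimension two, the problem has to our knowledge remained open for every $r \ge 4$. The first instance concerns the quadruple points of a map from $\C^3$ to $\C^4$.

This paper settles the case of corank two. The fibers of such a map are finite subschemes of the plane, so the Hilbert scheme $H_k$ of $k$ points in $\C^2$ takes the place of the space of monic polynomials. Let $B$ be its tautological bundle of rank $k$. Haiman \cite{Hai} showed that the tensor powers of $B$ have no higher cohomology. Most of our effort goes into controlling what happens when one also allows an exterior power of the dual.

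\begin{lemma} \label{mainlemma} For all $k \ge 1$ and $a, e \ge 0$ one has $H^p(H_k, \Lambda^a B^* \ot B^{\ot e})=0$ for $p>a$. \end{lemma}

From here, linkage and Grothendieck duality lead quickly (see Sections \ref{subsec-using} and \ref{subsec-reduction}) to the main theorem. The terminology is recalled in Section \ref{sec-prelim}.

\begin{thm} \label{maintheorem} Let $f \colon X \to Y$ be a finite local complete intersection map of codimension one between Noetherian schemes over $\C$, and suppose that $f$ has corank at most two. Let $r \ge 1$. If the ideal of $N_r$ has grade at least $r$ at a point of $N_r$, then it is perfect of grade $r$ there. In particular, if $Y$ is Cohen-Macaulay and $N_r$ has codimension $r$, then $N_r$ is Cohen-Macaulay. \end{thm}

This justifies the method of counting with which we began.

\begin{cor} \label{cor-count} Let $f \colon (\C^m,0) \to (\C^{m+1},0)$ be a finite holomorphic germ of corank at most two, and suppose that $N_{m+1}(f)$ has finite length $q$. Then for any holomorphic deformation $f_t$ and small $t$, the scheme $N_{m+1}(f_t)$ has total length $q$ near the origin. If it consists of ordinary $(m+1)$-fold points, there are exactly $q$ of them. \end{cor}

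Now let $W$ be an irreducible finite Coxeter group of rank $\ell$, with complexified reflection representation $\fh$ and basic invariants $p_1, \ldots, p_\ell$. The \emph{Saito matrix} of $W$ is $K=(\langle dp_i, dp_j \rangle)$, a symmetric matrix with entries in $\C[\fh]^W$. A \emph{flat} is an intersection of reflecting hyperplanes. Let $\fh_k$ be the union of the flats of dimension $k$.

\begin{thm} \label{thm-coxeter} For $0 \le k < \ell$ the variety $\fh_k/W$ is Cohen-Macaulay, and its ideal in $\C[\fh]^W$ is generated by the minors of $K$ of size $k+1$. \end{thm}

In codimension two this follows from the work of Granger, Mond and Schulze \cite{GMS}, and Drabkin and Seceleanu \cite{DS} determined the ideal of $\fh_{\ell-2}$ itself. In type $A$ every $\fh_k$ is cut out by Vandermonde minors, by a theorem of Kleitman and Lov\'asz (see \cite{Lov}). The main content of Theorem \ref{thm-coxeter} lies in types $D$ and $E$, whose singularities have corank two.

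Two of our tools are borrowed. The proof of Lemma \ref{mainlemma} compares cohomology on a GIT quotient with equivariant cohomology upstairs, by estimating weights along the unstable strata. This is the method of Teleman \cite{Tel}, developed further by Halpern-Leistner \cite{HL}. We also identify the quotient of two consecutive Fitting ideals with the sections of a line bundle on a resolution. An induction of this kind is familiar from the study of secant varieties, as in \cite{ENP}, and Hilbert schemes of surfaces have been applied to secant varieties in \cite{CLPS}.

We prove nothing about maps of corank three or more, or about positive characteristic. Nor do we decide whether $\fh_k$ is always Cohen-Macaulay before one divides by $W$.

The paper is arranged as follows. Section \ref{sec-prelim} collects what we need about Fitting ideals and Hilbert schemes. Section \ref{sec-universal} constructs a universal map of corank two, proves Theorem \ref{maintheorem} for it assuming Lemma \ref{mainlemma}, and reduces the general case to the universal one. The lemma is proved last, in Section \ref{subsec-vanishing}, which can be read on its own. Section \ref{sec-coxeter} treats Coxeter groups. The only deep result used in the proof of Theorem \ref{maintheorem} is Haiman's, which is Theorem \ref{thm-haiman} below.

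\section{Preliminaries}
\label{sec-prelim}

\begin{notation} All rings are commutative $\C$-algebras. We write $P=\C[x,y]$, and $P_{\le d}$ for the polynomials of degree at most $d$. A vector bundle and its pullbacks are given the same name. \end{notation}

\subsection{Multiple-point schemes}

\begin{defn} Let $S$ be a Noetherian ring and $A$ a finite $S$-algebra. We say that $A$ is a \emph{local complete intersection of codimension one} if the kernel of one (equivalently, any) surjection $S[z_1, \ldots, z_e] \to A$ is locally generated by a regular sequence of length $e+1$. It has \emph{corank at most two} if $\Omega_{A/S}$ is locally generated by two elements. This means that the local rings of the geometric fibers have embedding dimension at most two. A finite map of schemes has these properties if it has them over each affine open set. \end{defn}

A finite holomorphic germ $(\C^m,0) \to (\C^{m+1},0)$ is a local complete intersection of codimension one, since both local rings are regular. Its corank is the dimension of the kernel of its derivative.

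\begin{defn} For $r \ge 0$ let $I_r = \Fitt_{r-1}(A) \subset S$, and let $N_r = \Spec S/I_r$. Explicitly, if $A$ is the cokernel of a matrix with $n$ rows, then $I_r$ is generated by the minors of size $n-r+1$. \end{defn}

Thus $0 = I_0 \subset I_1 \subset \cdots$, and a point lies in $N_r$ when the fiber of $A$ there has dimension at least $r$. These ideals commute with base change. A map $\Spec R \to \Spec S$ factors through the scheme $N_r \setminus N_{r+1}$ if and only if $A \ot_S R$ is locally free of rank $r$. See \cite[Section 20.2]{Eis}.

\subsection{The Hilbert scheme of the plane}
\label{subsec-hilb}

The facts in this subsection are quoted without proof. The Hilbert scheme $H_k$ of subschemes $Z \subset \C^2$ of length $k$ is smooth and irreducible of dimension $2k$, and its canonical bundle is trivial \cite[Chapter 1]{Nak}. The bundle $B$ has fiber $\mO_Z$ at $Z$, and we set $\mO(1)=\Lambda^k B$. Consequently
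\begin{equation} \label{eqn-absorb} \Lambda^a B^* \ot \mO(1) \cong \Lambda^{k-a} B. \end{equation}
Each element of $P$ gives a section of $B$, and those in $P_{\le k-1}$ already span every fiber. Let $\Gamma_k = (P^{\ot k})^{S_k}$ be the ring of symmetric functions of $k$ points, which act as regular functions on $H_k$.

\begin{thm}[Haiman \cite{Hai}] \label{thm-haiman} For every $e \ge 0$ the bundle $B^{\ot e}$ has no higher cohomology, and the natural map $\Gamma_k \ot P^{\ot e} \to H^0(H_k,B^{\ot e})$ is surjective. \end{thm}

This is the $S_k$-invariant part of the vanishing theorem of \cite{Hai}, which computes the cohomology of $B^{\ot e}$ tensored with the Procesi bundle.

\begin{cor} \label{cor-sections} For every $j \ge 0$ the natural map
\[ \Sym^j P \ot \Lambda^k P \ot \Lambda^k P \to H^0(H_k, \Sym^j B \ot \mO(2)) \]
is surjective. \end{cor}

\begin{proof} The bundle is a direct summand of $B^{\ot (j+2k)}$, so the image generates the target over $\Gamma_k$. But $\Lambda^k P$ is the $\Gamma_k$-module of alternating polynomials in $P^{\ot k}$, and its map to $H^0(H_k,\mO(1))$ is $\Gamma_k$-linear, as one checks on reduced subschemes. So the image is already a $\Gamma_k$-submodule. \end{proof}

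We also need the description of $H_k$ as a quotient \cite[Theorem 1.9 and Proposition 2.8]{Nak}. Let $V=\C^k$, $G=GL(V)$ and $\fg = \End(V)$. Let $\mR = \mR(V) = \fg \times \fg \times V$, and let $\mR^\circ = \mR^\circ(V)$ be the open set of triples $(\alpha,\beta,v)$ for which $v$ generates $V$ under the action of $\alpha$ and $\beta$. The map
\[ \mu \colon \mR^\circ \times V^* \to \fg, \qquad \mu(\alpha,\beta,v,w) = [\alpha,\beta] + v \ot w, \]
is a submersion, and $\mu^{-1}(0)$ is a principal $G$-bundle over $H_k$. The vector bundle associated to the representation $V$ is $B$.

\subsection{Aside on perfection and resolutions}

A proper ideal $I$ of a Noetherian ring $S$ is \emph{perfect of grade $r$} if its grade and $\pd_S S/I$ both equal $r$. The grade never exceeds the projective dimension. If $S$ is Cohen-Macaulay then grade is codimension, and the quotient by a perfect ideal is Cohen-Macaulay. Perfection survives specialization, in the following sense.

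\begin{prop}[{\cite[Theorem 3.5]{BV}}] \label{prop-transfer} Let $S \to S'$ be a map of Noetherian rings, and let $I \subset S$ be perfect of grade $r$. If $IS'$ is a proper ideal of grade at least $r$, then it is perfect of grade $r$. \end{prop}

\begin{remark} \label{rmk-bookkeeping} Suppose that a sheaf $\mathcal{F}$ has a finite resolution $\cdots \to \mathcal{K}_1 \to \mathcal{K}_0 \to \mathcal{F} \to 0$. If $H^p(\mathcal{K}_i)=0$ whenever $p>i+a$, then $H^p(\mathcal{F})=0$ for $p>a$. If no $\mathcal{K}_i$ has higher cohomology, then $H^0(\mathcal{K}_0) \to H^0(\mathcal{F})$ is surjective. Both statements follow by breaking the resolution into short exact sequences. \end{remark}

\section{The Universal Map of Corank Two}
\label{sec-universal}

\subsection{An example with normal crossings}

Let $S=\C[u_1,\ldots,u_n]$ and $A = \prod_i S/(u_i)$, so that $\Spec A$ is the disjoint union of the coordinate hyperplanes. Put $k=n-r$. Then $I_{r+1}$ is generated by the squarefree monomials of degree $k$, and
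\[ I_{r+1}/I_r = \bigoplus_{|Z|=k} \Big(\prod_{i \in Z} u_i \Big) \, \C[u_i : i \in Z], \]
where $Z$ runs over subsets of $\{1,\ldots,n\}$. Each summand has projective dimension $r$, and the perfection of all the $I_r$ follows by induction on $r$.

Think of $u$ as a function on a set of $n$ points in the plane, and of $\Spec A$ as its zero locus. We want to let these points collide. The subsets $Z$ then become subschemes, and the direct sum becomes the space of sections of a sheaf on a Hilbert scheme. Our task is to show that it still has projective dimension $r$.

\subsection{Definition of the universal map}
\label{subsec-def}

\begin{notation} Fix $d \ge 2$ and let $n=d^2$. Let $U \subset P_{\le d} \times P_{\le d}$ be the set of pairs $(f_1,f_2)$ whose homogeneous parts of degree $d$ have no common zero in $\mathbb{P}^1$. It is the complement of a resultant hypersurface, so it is affine and has trivial canonical bundle. Let
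\[ C = \mO(U)[x,y]/(f_1,f_2). \]
By B\'ezout's theorem, $C$ is a locally free $\mO(U)$-module of rank $n$. Since it is a complete intersection in the affine plane over $U$, its dual $C^* = \Hom_{\mO(U)}(C,\mO(U))$ is a free $C$-module of rank one. We fix a generator $\tau$, so that $(\phi,\psi) \mapsto \tau(\phi\psi)$ is a perfect pairing on $C$. For an $\mO(U)$-algebra $R$ we write $C_R = C \ot_{\mO(U)} R$. \end{notation}

\begin{defn} Let $S = \Sym_{\mO(U)} C^*$, so that $\Spec S$ is the smooth irreducible variety of triples $(f_1,f_2,u)$ with $u \in P/(f_1,f_2)$. Write $u \in C_S$ for the tautological element. The \emph{universal algebra} is $A = C_S/(u)$. \end{defn}

Through the end of Section \ref{subsec-reduction}, $I_r$ and $N_r$ refer to this algebra unless we say otherwise. As an $S$-module, $A$ is the cokernel of the symmetric bilinear form
\[ g(\phi,\psi) = \tau(u\phi\psi) \]
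on $C_S$, viewed as a map $C_S \to C_S^*$.

Now fix $r$ with $0 \le r \le d+1$, and put $k=n-r \ge 1$. Since $P$ generates $C_S$ as an $S$-module,
\begin{equation} \label{eqn-minors} I_{r+1} \text{ is generated by the } k \times k \text{ determinants } \det g(\phi_a,\psi_b), \text{ for } \phi_a,\psi_b \in P. \end{equation}

Let $T \subset U \times H_k$ be the zero scheme of the section $(f_1,f_2)$ of $B \oplus B$. A point of $T$ with values in an $\mO(U)$-algebra $R$ is an ideal $J \subset C_R$ such that $C_R/J$ is locally free of rank $k$, and $B$ pulls back to $C_R/J$. In particular $T$ is closed in a Grassmannian bundle, so it is projective over $U$.

The orthogonal complement $J^\perp$ under the pairing $\tau(\phi\psi)$ is again an ideal. It is canonically isomorphic to $(C_R/J)^*$, the quotient $C_R/J^\perp$ is locally free of rank $r$, and $J^{\perp\perp}=J$. This is linkage inside the complete intersection. It identifies $T$ with the scheme of ideals of $C$ of colength $r$, and it makes $B^*$ a subbundle of $C$ over $T$.

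\begin{defn} Let $\widetilde{N}_r$ be the total space of the bundle $B^*=J^\perp$ over $T$. Let $\pi \colon \widetilde{N}_r \to \Spec S$ be the projective map which sends $(f_1,f_2,J,u)$, with $u \in J^\perp$, to $(f_1,f_2,u)$. \end{defn}

\begin{lemma} \label{lemma-geometry} The scheme $T$ is smooth and irreducible of dimension $\dim U$. The scheme $\widetilde{N}_r$ is smooth and irreducible of dimension $\dim S - r$, with canonical bundle $\mO(3)$. The image of $\pi$ is the underlying set of $N_r$, and $N_r$ is irreducible, generically reduced, and of codimension $r$. \end{lemma}

\begin{proof} By linkage, $T$ is isomorphic to the scheme of triples $(f_1,f_2,Z') \in U \times H_r$ such that $f_1$ and $f_2$ vanish on $Z'$ (here $H_0$ is a point). Since $r \le d+1$, the map $P_{\le d} \to \mO_{Z'}$ is always onto. So $T$ is a nonempty open subset of a vector bundle of rank $\dim U - 2r$ over $H_r$, which proves the first statement.

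It follows that $T$ has codimension $2k$ in $U \times H_k$, so the section of $B \oplus B$ defining it is regular. Adjunction gives $\omega_T \cong \mO(2)$. The total space of $B^*$ has relative cotangent bundle $B$, so its canonical bundle is $\mO(3)$. Its dimension is $\dim U + k = \dim S - r$.

By sending $J$ to $C/J^\perp$, we see that $\widetilde{N}_r$ parametrizes the quotient algebras of $A$ which are locally free of rank $r$. A finite-dimensional $\C$-algebra has a quotient of dimension $r$ exactly when its dimension is at least $r$, so the image of $\pi$ is $N_r$. Away from $N_{r+1}$ the module $A$ is locally generated by $r$ elements. There, a base change of $A$ has a locally free quotient of rank $r$ if and only if it is itself locally free of rank $r$, and that quotient is then unique. Hence the part of $\widetilde{N}_r$ lying over the complement of $N_{r+1}$ maps isomorphically to the scheme $N_r \setminus N_{r+1}$. This scheme is nonempty: take $f_1,f_2$ with $n$ distinct common zeros, and $u$ vanishing at exactly $r$ of them. The last statement follows. \end{proof}

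\subsection{Using the vanishing lemma}
\label{subsec-using}

\begin{prop} \label{prop-universal} For $0 \le r \le d+1$, the ideal $I_r \subset S$ is prime and perfect of grade $r$. \end{prop}

The proof takes three lemmas about the $S$-module
\[ M_r = H^0(\widetilde{N}_r,\mO(2)). \]
Throughout, we assume Lemma \ref{mainlemma}.

\begin{lemma} \label{lemma-acyclic} The line bundles $\mO(1)$ and $\mO(2)$ have no higher cohomology on $\widetilde{N}_r$. Moreover, $M_r$ is generated over $S$ by the sections
\begin{equation} \label{eqn-gens} (\phi_1 \wedge \cdots \wedge \phi_k) \ot (\psi_1 \wedge \cdots \wedge \psi_k), \qquad \phi_a,\psi_b \in P. \end{equation} \end{lemma}

\begin{proof} We have
\[ H^p(\widetilde{N}_r,\mO(m)) = \bigoplus_{j \ge 0} H^p(T, \Sym^j B \ot \mO(m)). \]
The Koszul complex of $(f_1,f_2)$ resolves $\mO_T$ on $U \times H_k$. After tensoring with $\Sym^j B \ot \mO(m)$, its $i$-th term is the pullback from $H_k$ of
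\[ \bigoplus_{a+b=i} \Lambda^a B^* \ot \Lambda^b B^* \ot \Sym^j B \ot \mO(m). \]
Since $U$ is affine, pulling back merely tensors the cohomology with $\mO(U)$.

Suppose that $m=1$. By (\ref{eqn-absorb}), a typical summand is $\Lambda^a B^* \ot \Lambda^{k-b} B \ot \Sym^j B$. By Lemma \ref{mainlemma} it has no cohomology in degrees greater than $a$, and $a \le i$. Remark \ref{rmk-bookkeeping} gives the vanishing.

Suppose that $m=2$. A typical summand is now $\Lambda^{k-a} B \ot \Lambda^{k-b} B \ot \Sym^j B$, which has no higher cohomology at all. This gives the vanishing, and also shows that $M_r$ is a quotient of
\[ \bigoplus_j \mO(U) \ot H^0(H_k,\Sym^j B \ot \mO(2)). \]
By Corollary \ref{cor-sections}, $M_r$ is generated by the sections (\ref{eqn-gens}) over $\mO(U) \ot \Sym P$. Here $\phi \in P$ acts as a section of $B$, that is, as the linear function $u \mapsto \tau(u\phi)$ on $B^*=J^\perp$. This function is pulled back from $\Spec S$, so the same sections generate $M_r$ over $S$. \end{proof}

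\begin{lemma} \label{lemma-pd} We have $\pd_S M_r \le r$. \end{lemma}

\begin{proof} By Lemma \ref{lemma-acyclic}, $M_r = R\Gamma(\widetilde{N}_r,\mO(2))$. The canonical bundle of $\widetilde{N}_r$ is $\mO(3)$ and its dimension is $\dim S - r$, so Grothendieck duality for the projective map $\pi$ gives
\[ \Ext^i_S(M_r,\omega_S) \cong H^{i-r}(\widetilde{N}_r,\mO(1)). \]
By Lemma \ref{lemma-acyclic} again, this vanishes for $i>r$. The ring $S$ is regular, $\omega_S$ is invertible, and $M_r$ is finitely generated, so the result follows. \end{proof}

\begin{lemma} \label{lemma-quotient} If $I_r$ is prime, then $I_{r+1}/I_r \cong M_r$. \end{lemma}

\begin{proof} On $\widetilde{N}_r$ we have $u \in J^\perp$, so $g(\phi,\psi)=\tau(u\phi\psi)$ vanishes whenever $\phi \in J$. Thus $g$ descends to a symmetric form on $B=C/J$, whose determinant is a map of line bundles $\delta \colon \mO(2) \to \mO$. Over $N_r \setminus N_{r+1}$ the form $g$ has rank exactly $k$, so $\delta$ is nonzero. As $\widetilde{N}_r$ is integral, $\delta$ is injective.

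The map $\delta$ sends the section (\ref{eqn-gens}) to $\det g(\phi_a,\psi_b)$. By Lemma \ref{lemma-acyclic} and (\ref{eqn-minors}), it identifies $M_r$ with the image of $I_{r+1}$ under the pullback $S \to H^0(\widetilde{N}_r,\mO)$. By Lemma \ref{lemma-geometry} the kernel of this pullback is the radical of $I_r$, which is $I_r$. \end{proof}

\begin{proof}[Proof of Proposition \ref{prop-universal}] We use induction on $r$, starting from $I_0=0$. Suppose that the statement holds for some $r \le d$. By Lemma \ref{lemma-quotient} there is an exact sequence
\[ 0 \to M_r \to S/I_r \to S/I_{r+1} \to 0. \]
The first two modules have projective dimension at most $r$, so $\pd_S S/I_{r+1} \le r+1$. By Lemma \ref{lemma-geometry}, applied to $r+1$, the ideal $I_{r+1}$ has codimension $r+1$. It is therefore perfect, and in particular it has no embedded primes. The same lemma says that $N_{r+1}$ is irreducible and generically reduced, so $I_{r+1}$ is prime. \end{proof}

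\begin{remark} It would seem more natural to work on $H_r$, with the $r$ points at which $f_1$, $f_2$ and $u$ all vanish. The Koszul complex would then contain three exterior powers of $B^*$, and the twist by $\mO(1)$ absorbs only one of them. Passing to the $k$ residual points trades one of the three for a symmetric power of $B$. This leaves a single dual factor, which is what Lemma \ref{mainlemma} can handle. \end{remark}

\subsection{Reduction to the universal map}
\label{subsec-reduction}

\begin{prop} \label{prop-reduction} Let $S'$ be a Noetherian local ring with algebraically closed residue field $\kappa$. Let $A'$ be a nonzero finite $S'$-algebra which is a local complete intersection of codimension one and has corank at most two. Then for all sufficiently large $d$ there is a map $S \to S'$ such that $A' \cong A \ot_S S'$. \end{prop}

\begin{proof} The algebra $A' \ot_{S'} \kappa$ is a finite product of local algebras of embedding dimension at most two. Placing these at distinct points of the plane, we obtain a surjection $\kappa[x,y] \to A' \ot_{S'} \kappa$. By Nakayama's lemma it lifts to a surjection $S'[x,y] \to A'$, whose kernel we call $\fa$. The module $\fa/\fa^2$ is locally free of rank three over the semilocal ring $A'$, and hence free. Choose $g_1,g_2,g_3 \in \fa$ lifting a basis.

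Since $A'$ is finite over $S'$, the ideal $\fa^2$ contains monic polynomials $p(x)$ and $q(y)$ of any sufficiently large degree $d$. Take $d$ larger than the degrees of $g_1$ and $g_2$, and set
\[ f_1 = g_1 + p(x), \qquad f_2 = g_2 + q(y). \]
The leading forms are $x^d$ and $y^d$, so $(f_1,f_2)$ is a point of $U$ with values in $S'$. The ring $C' = S'[x,y]/(f_1,f_2)$ is finite over $S'$, so it is semilocal, and $A' = C'/\fa C'$.

At a maximal ideal of $C'$ which contains $\fa C'$, the ideal $\fa C'$ is generated by $g_3$, by Nakayama's lemma. At any other maximal ideal it is the unit ideal. A locally principal ideal in a Noetherian semilocal ring is principal, so $\fa C' = (u)$ for some $u \in C'$. The triple $(f_1,f_2,u)$ is the required map $S \to S'$. \end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}] We may replace $Y$ by the spectrum of its local ring $S'$ at the given point. There is a flat local map from $S'$ to a Noetherian local ring with algebraically closed residue field \cite[$0_{\rm III}$, 10.3.1]{EGA}. Such an extension preserves the hypotheses, the Fitting ideals, their grades, and the projective dimensions of their quotients. So we may assume that Proposition \ref{prop-reduction} applies, with $d \ge r$. The ideal in question is then $I_rS'$, where $I_r \subset S$ is perfect of grade $r$ by Proposition \ref{prop-universal}. Now apply Proposition \ref{prop-transfer}. \end{proof}

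\begin{proof}[Proof of Corollary \ref{cor-count}] We may assume $q>0$. The unfolding $F(z,t)=(f_t(z),t)$ is a finite germ $(\C^{m+1},0) \to (\C^{m+2},0)$ with the same corank as $f$. The fiber of $N_{m+1}(F)$ over $t=0$ is $N_{m+1}(f)$, which is finite. Hence $N_{m+1}(F)$ has dimension at most one, and by Theorem \ref{maintheorem} it is a Cohen-Macaulay curve germ. The function $t$ is a parameter on this curve, and so is not a zero divisor. Thus $N_{m+1}(F)$ is finite and flat over the $t$-line, and all its fibers have length $q$. At an ordinary $(m+1)$-fold point, where $m+1$ immersed sheets cross normally, the Fitting ideal is the maximal ideal. \end{proof}

\subsection{Proof of vanishing}
\label{subsec-vanishing}

It remains to prove Lemma \ref{mainlemma}. We return to the notation of Section \ref{subsec-hilb}, and first prove a statement about pairs of matrices which need not commute. For $t,e \ge 0$ consider the representation
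\[ E_{t,e}(V) = \Lambda^t\big(V^* \ot (V \oplus \C)\big) \ot V^{\ot e} \]
of $G$. A representation also denotes the corresponding equivariant trivial bundle.

\begin{prop} \label{prop-free} We have $H^p(\mR^\circ(V), E_{t,e}(V))^G = 0$ for $p>t$. \end{prop}

\begin{proof} We use induction on $k=\dim V$, the case $k=0$ being trivial. Write $E=E_{t,e}(V)$.

\emph{Step 1: The strata.} Let $\Sigma_j \subset \mR$ be the set of triples $(\alpha,\beta,v)$ for which the subspace generated by $v$ has codimension $j$. Then $\Sigma_0=\mR^\circ$, the union $\mR_j=\Sigma_0 \cup \cdots \cup \Sigma_j$ is open, and $\Sigma_j$ is closed in $\mR_j$. The space $\mR_k=\mR$ is affine. In view of the exact sequences
\[ H^p(\mR_j,E) \to H^p(\mR_{j-1},E) \to H^{p+1}_{\Sigma_j}(\mR_j,E), \]
it is enough to show, for each $j \ge 1$, that
\begin{equation} \label{eqn-local} H^p_{\Sigma_j}(\mR_j,E)^G=0 \quad \text{for } p>t. \end{equation}

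Fix $j \ge 1$ and a splitting $V=V' \oplus V''$ with $\dim V''=j$. Let $Q \subset G$ be the stabilizer of $V'$, and $\fq$ its Lie algebra. The Levi factor of $Q$ is $L=GL(V') \times GL(V'')$, and the nilradical of $\fq$ is $\fu=\Hom(V'',V')$. The triples for which $v$ generates exactly $V'$ form the open subset
\[ \Sigma' = \Sigma^0 \times \fu^2, \qquad \text{where } \Sigma^0 = \mR^\circ(V') \times \End(V'')^2, \]
of the vector space $\fq \times \fq \times V'$.

The map $G \times_Q \Sigma' \to \mR_j$ is the base change of the proper map $G \times_Q (\fq \times \fq \times V') \to \mR$, and it is a bijection onto $\Sigma_j$. It is also an immersion. Indeed, this amounts to the injectivity, at each point of $\Sigma'$, of
\begin{equation} \label{eqn-normal} \fg/\fq \to (\fg/\fq)^2 \oplus V/V', \qquad \xi \mapsto ([\xi,\alpha],[\xi,\beta],\xi v). \end{equation}
An element of the kernel is a map $V' \to V/V'$ which intertwines $\alpha$ and $\beta$ and kills $v$, and so it is zero.

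Therefore $\Sigma_j \cong G \times_Q \Sigma'$ is a smooth closed subvariety of $\mR_j$, and along $\Sigma'$ its normal bundle $\mN$ is the cokernel of (\ref{eqn-normal}). Its rank is
\[ c=j(k-j)+j, \]
and $L$-equivariantly on $\Sigma'$ we have
\begin{equation} \label{eqn-det} \det \mN \cong \det \Hom(V' \oplus \C, V''). \end{equation}

\emph{Step 2: Local cohomology.} The local cohomology sheaves of $\mO$ along $\Sigma_j$ vanish except in degree $c$. The remaining one has an exhaustive $G$-equivariant filtration, by order of pole, with quotients $\Sym^s \mN \ot \det \mN$ for $s \ge 0$. Cohomology commutes with direct limits, so (\ref{eqn-local}) will follow if, for each $s$, the bundle
\[ \mE = \Sym^s \mN \ot \det \mN \ot E \]
satisfies $H^p(\Sigma_j,\mE)^G=0$ for $p>t-c$.

For a rational $Q$-module $F$, the $G$-invariants in the cohomology of the associated sheaf on $G/Q$ are $H^*(Q,F)=H^*(\fu,F)^L$. By the Leray spectral sequence of $\Sigma_j \to G/Q$, the space $H^p(\Sigma_j,\mE)^G$ is thus filtered by subquotients of the spaces
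\begin{equation} \label{eqn-terms} \big( \Lambda^a \fu^* \ot H^b(\Sigma',\mE) \big)^L, \qquad a+b=p. \end{equation}

\emph{Step 3: Weights.} Consider the central subgroup $\C^\times \subset L$ which acts with weight $0$ on $V'$ and weight $1$ on $V''$. It acts trivially on $\Sigma^0$. We compute $H^b(\Sigma',\mE)$ by pushing $\mE$ forward along the affine projection $\Sigma' \to \Sigma^0$, and decomposing the result by weight.

The space $\fu^*$ has weight $1$. So the functions on $\Sigma'$ have nonnegative weights, and those of weight $0$ are the functions on $\Sigma^0$. By (\ref{eqn-normal}), $\mN$ is generated in weight $1$. By (\ref{eqn-det}), $\det \mN$ is generated in weight $c$.

The weight spaces of $V^* \ot (V \oplus \C)$, in weights $-1$, $0$ and $1$ respectively, are
\[ \Hom(V'',V' \oplus \C), \qquad \big(V'^* \ot (V' \oplus \C)\big) \oplus \End(V''), \qquad \Hom(V',V''). \]
The first of these has dimension exactly $c$, and its determinant is inverse to (\ref{eqn-det}). The weights of $V^{\ot e}$ are nonnegative. Hence all the weights of $E$ are at least $-c$, and the part of weight $-c$ is
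\[ (\det \mN)^{-1} \ot \bigoplus_{t'+t''=t-c} E_{t',e}(V') \ot \Lambda^{t''}\End(V''). \]

Adding up, all the weights of $\Lambda^a \fu^* \ot H^b(\Sigma',\mE)$ are at least $a+s$. An $L$-invariant has weight $0$, so (\ref{eqn-terms}) vanishes unless $a=s=0$. In that case $b=p$, and (\ref{eqn-terms}) equals
\[ \bigoplus_{t'+t''=t-c} H^p\big(\mR^\circ(V'),E_{t',e}(V')\big)^{GL(V')} \ot \Big( \C[\End(V'')^2] \ot \Lambda^{t''}\End(V'') \Big)^{GL(V'')}. \]
If $p>t-c$, then $p>t'$ in every summand. Since $\dim V'<k$, the first factor vanishes by induction. This proves (\ref{eqn-local}). \end{proof}

\begin{proof}[Proof of Lemma \ref{mainlemma}] Since $\mu^{-1}(0) \to H_k$ is a principal bundle for the reductive group $G$,
\[ H^p(H_k,\Lambda^a B^* \ot B^{\ot e}) = H^p(\mu^{-1}(0), \Lambda^a V^* \ot V^{\ot e})^G. \]
The Koszul complex of $\mu$, with terms $\Lambda^i \fg^*$, resolves the structure sheaf of $\mu^{-1}(0)$ on $\mR^\circ \times V^*$. The functions on $V^*$ form the representation $\Sym V$. So after tensoring with $\Lambda^a V^* \ot V^{\ot e}$, the $i$-th term has invariant cohomology
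\[ \bigoplus_{s \ge 0} H^p\big(\mR^\circ, \Lambda^i(V^* \ot V) \ot \Lambda^a V^* \ot V^{\ot e} \ot \Sym^s V\big)^G. \]
The representation appearing here is a direct summand of $E_{i+a,e+s}(V)$. By Proposition \ref{prop-free}, these groups vanish for $p>i+a$. Taking invariants is exact, so Remark \ref{rmk-bookkeeping} finishes the proof. \end{proof}

\section{Coxeter Discriminants}
\label{sec-coxeter}

In this section $S=\C[\fh]^W=\C[p_1,\ldots,p_\ell]$, where $p_i$ is homogeneous of degree $d_i$ and $p_1$ is the invariant quadratic form. Let $J_k \subset S$ be the ideal generated by the minors of $K$ of size $k+1$. Thus $J_k=\Fitt_{r-1}(\coker K)$ for $r=\ell-k$.

\subsection{The Saito matrix}

Let $D \subset \fh/W$ be the discriminant, the image of the reflecting hyperplanes. The columns of $K$ are a basis for the module $\Der(-\log D)$ of vector fields tangent to $D$ (see \cite{Sai,GMS}), so that
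\[ \coker K = \Der(S)/\Der(-\log D). \]
In particular, this module depends only on the hypersurface $D$. Euler's formula gives the first row of $K$:
\begin{equation} \label{eqn-euler} K_{1j}=2d_jp_j. \end{equation}

\begin{lemma} \label{lemma-generic} The scheme defined by $J_k$ is supported on $\fh_k/W$, and is generically reduced. \end{lemma}

\begin{proof} Let $v \in \fh$, and let $F$ be the smallest flat containing $v$. The stabilizer of $v$ is a product of irreducible Coxeter groups $W_i$, with reflection representations $\fh^{(i)}$, and $\fh=F \oplus \bigoplus_i \fh^{(i)}$. Near the image of $v$, the space $\fh/W$ is analytically isomorphic to $F \times \prod_i \fh^{(i)}/W_i$, compatibly with discriminants. So $\coker K$ is locally presented by the block diagonal matrix formed from the Saito matrices of the $W_i$. This matrix has size $\ell-\dim F$, and by (\ref{eqn-euler}) its entries generate the ideal of $F \times \{0\}$.

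It follows that $J_k$ vanishes at the image of $v$ if and only if $\dim F \le k$, that is, if and only if $v \in \fh_k$. When $\dim F=k$, it is locally the ideal of the smooth variety $F \times \{0\}$. \end{proof}

In particular $J_k$ has codimension $\ell-k$. A generically reduced Cohen-Macaulay scheme is reduced, so Theorem \ref{thm-coxeter} will follow once we know that $S/J_k$ is Cohen-Macaulay.

\subsection{Unions of flats}

\begin{claim} The ring $S/J_k$ is Cohen-Macaulay in types $A$, $B$, $D$ and $E$. \end{claim}

\begin{proof} We use the classical relation between these groups and the simple singularities \cite{Arn1,Arn2,Loo}. In types $A$, $D$ and $E$, the pair $(\fh/W,D)$ is the base and discriminant of the weighted homogeneous miniversal deformation $\Phi \in S[x,y]$ of the plane curve singularity of the same name. The Kodaira-Spencer map $\xi \mapsto \xi\Phi$ induces an isomorphism
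\[ \Der(S)/\Der(-\log D) \cong S[x,y]/(\Phi_x,\Phi_y,\Phi). \]
In type $B$, let $\Phi \in S[x]$ be the monic polynomial whose roots are the squares of the coordinates on $\fh$. Then the same map induces an isomorphism with $S[x,y]/(x\Phi_x,y,\Phi)$.

In each case the first two equations define a finite free $S$-algebra, on which $\Phi$ acts injectively. So $\coker K$ is a finite $S$-algebra which is a complete intersection of codimension one and has corank at most two. Its ideal $I_{\ell-k}=J_k$ has codimension $\ell-k$, and Theorem \ref{maintheorem} applies. \end{proof}

\begin{claim} The ring $S/J_k$ is Cohen-Macaulay whenever $\ell \le 4$. \end{claim}

\begin{proof} By (\ref{eqn-euler}), $J_0$ is the homogeneous maximal ideal. The ideal $J_{\ell-1}$ is principal. It is shown in \cite{GMS} that $J_{\ell-2}$ is generated by the maximal minors of an $\ell \times (\ell-1)$ submatrix of $K$, so it is perfect by the Hilbert-Burch theorem.

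This leaves $k=1$. By (\ref{eqn-euler}), $J_1$ contains $p_1K_{ij}-d_id_jp_ip_j$ for all $i,j \ge 2$. By the graded Nakayama lemma, $S/J_1$ is generated over $\C[p_1]$ by the $\ell$ elements $1,p_2,\ldots,p_\ell$. On the other hand, the unit vectors on the edges of the fundamental chamber give $\ell$ distinct points of $\fh_1/W$ with $p_1=1$. So this graded module has rank at least $\ell$, and it must be free. \end{proof}

Every irreducible finite Coxeter group is covered by one of the two claims, and Theorem \ref{thm-coxeter} is proven.

\begin{example} It matters that we take all the flats of a given dimension. In type $D_4$ one may use $\Phi = xy(x+y)+axy+bx+cy+d$. The flats of type $A_1 \times A_1$ correspond to the curves with two nodes, each of which is a line together with a conic. Their image is the union of the three surfaces
\[ \{c=d=0\}, \qquad \{b=d=0\}, \qquad \{b=c,\ d=ab\}. \]
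This union is a flat family, over the $a$-line, of triples of concurrent lines in $\C^3$. The lines span $\C^3$ when $a \ne 0$, and are coplanar when $a=0$. So $d$ is a nonzero nilpotent on the generically reduced fiber $a=0$, and the union is not Cohen-Macaulay. By Theorem \ref{thm-coxeter} it becomes Cohen-Macaulay when one adds the surface of cuspidal curves, which is the image of the flats of type $A_2$. \end{example}

\end{document}
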